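\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\EE{\mathbb{E}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\mm{\overline{\mathcal{M}}}
\def\Sym{\mathrm{Sym}}

\begin{document}
\title{Subvarieties of general type in the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Verra proved that the universal theta divisor over $\cM_g$ is of general type for $g\geq 12$. We show that in the same range every divisor in a universal Picard variety which dominates $\cM_g$ is of general type, and that so is every dominating proper subvariety of codimension at most $g-10$.
\end{abstract}

\maketitle

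The Picard varieties $\mathrm{Pic}^n(C)$ of complex curves of genus $g$ without automorphisms form the universal Picard variety $\mathfrak{Pic}^n_g$. We call an irreducible subvariety $Z\subsetneq \mathfrak{Pic}^n_g$ \emph{horizontal} if it dominates $\cM_g$. Up to birational equivalence, the first examples are the universal symmetric products $\cC_{g,n}=\cM_{g,n}/\mathfrak S_n$ with $n<g$. Among them is the universal theta divisor $\mathfrak{Th}_g=\cC_{g,g-1}$.

Proper subvarieties of a simple abelian variety are of general type \cite{U}. By additivity \cite{Vi}, every horizontal subvariety is therefore of general type as soon as $\mm_g$ is. This holds for $g\geq 22$ by \cite{HM}, \cite{EH}, \cite{FJP2}; see \cite{F3} for recent progress in genus $19$ to $21$. The argument says nothing for $g\leq 16$, where $\mm_g$ is uniruled (see \cite{FV3}). Nevertheless, by constructing effective divisors on $\mm_{g,n}$, Farkas and Verra \cite[Theorems 0.3, 0.4]{FV1} showed that $\mathfrak{Th}_g$ and $\cC_{g,g-2}$ are of general type for $g\geq 12$. Our first result is that no special property of the theta divisor is involved.

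\begin{theorem}\label{div}
For $g\geq 12$ and any $n$, every horizontal divisor in $\mathfrak{Pic}^n_g$ is of general type.
\end{theorem}

Nothing is assumed about the class or the singularities of the divisor. The main result of the paper extends this to higher codimension.

\begin{theorem}\label{main}
For $g\geq 12$ and any $n$, every horizontal subvariety of $\mathfrak{Pic}^n_g$ of codimension $c\leq g-10$ is of general type. The same holds for $(g,c)=(13,4)$.
\end{theorem}

For $g\leq 11$ the spaces $\cC_{g,n}$ with $n<g$ are uniruled \cite{FV1}, \cite{FP}, and $\cC_{12,8}$ is not of general type \cite{AB}. Hence in codimension $1$, $2$ and $4$ the ranges $g\geq 12$, $g\geq 12$ and $g\geq 13$ are optimal. In codimension $3$ we leave open exactly one genus, $g=12$. We do not determine the largest admissible codimension in each genus.

\begin{corollary}
For $g\geq 12$, the horizontal component of the universal Brill--Noether variety $\mathcal W^r_n$ is of general type whenever $10\leq\rho(g,r,n)<g$. For $g\geq 13$, so is the universal singular locus $\mathcal W^1_{g-1}$ of the theta divisor, which is birational to the Hurwitz space of covers of degree $g-1$ with unordered branch points. The spaces $\cC_{13,9}$ and $\cC_{13,10}$ are of general type.
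\end{corollary}

In genus $13$, the paper \cite{FV1} treats $\cC_{13,11}$ and $\cC_{13,12}$, while \cite{FJP1} treats the spaces $\mm_{13,n}$ of ordered points for $n\geq 9$.

Statements about all subvarieties of small codimension have a precedent in Weissauer's work on $\mathcal A_g$ \cite{W}. Our proof goes through the Gauss map. At a general point $z\in Z$ over $[C]$, the conormal space of the fibre of $Z$ in $\mathrm{Pic}^n(C)$ is a $c$-dimensional subspace $W_z\subset H^0(C,K_C)$. Let $X$ be a smooth projective model of $Z$ mapping to $\mm_g$. Choose a generically finite morphism $\pi:X'\to X$, with $X'$ smooth and projective, such that $X'$ carries the family of stable curves and the spaces $W_z$ extend to a subbundle $W$ of the Hodge bundle $\EE$. We write $\lambda$, $\delta_i$, $\delta=\sum\delta_i$ and $\kappa=12\lambda-\delta$ for the usual classes on the moduli stack and for their pull-backs.

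\begin{theorem}\label{can}
Put $\cL:=14\lambda-2\delta-3\delta_1-c_1(W)$. Then $\deg(\pi)K_X-\pi_*\cL$ is effective.
\end{theorem}

Here is how Theorem \ref{div} follows. If $W$ is a line bundle, nefness of the relative dualizing sheaf gives $\kappa\geq(2g-2)c_1(W)$ on every curve through a general point of $X'$. So $\cL$ is bounded below by a class on $\mm_g$ in which the ratio of the coefficients of $\lambda$ and $-\delta_0$ is $7-\frac{5}{4g-5}$. This exceeds the slope of a known effective divisor for every $g\geq 12$. For $g=12$ the comparison is $\frac{296}{43}>\frac{4415}{642}$.

Theorem \ref{can} is proved in Section 1. In Section 2 we bound $c_1(W)$ in higher rank, combining Xiao's method \cite{X} with a general position property of conormal spaces. The borderline cases in genus $12$, $15$, $18$ and $14$ occupy Sections 3--5. They use a divisor of Kad{\i}k\"oyl\"u \cite{K}, two divisors of Farkas \cite{F3}, and Verra's liaison construction \cite{Ve}. The preprint \cite{F3} is needed only for $(g,c)=(15,5)$, $(18,7)$, $(18,8)$.

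\section{The Gauss map and the canonical class}

Let $C$ be very general, so that its Jacobian is simple. Let $Z_C$ be the smooth locus of a component of the fibre of $Z$. The projectivized conormal bundle of $Z_C$ has dimension $g-1$, and its Gauss map to $|K_C|$ has finite fibres. Indeed, a curve on which a non-zero holomorphic $1$-form vanishes generates a proper abelian subvariety. Hence, for a given constructible set $Y\subset|K_C|$ and general $z\in Z_C$,
\begin{equation}\label{proper}
\dim\bigl(Y\cap\PP(W_z)\bigr)\leq c-1-\mathrm{codim}\,Y .
\end{equation}

\begin{lemma}\label{gp}
Let $z\in Z_C$ be general. Let $U\subset W_z$ be any subspace of dimension $j\geq1$, with base divisor $D_U$.
\begin{enumerate}
\item[(i)] $\deg D_U-|\mathrm{supp}\,D_U|\leq c-j$.
\item[(ii)] $2g-2-\deg D_U\geq \bar d_j$, where $\bar d_1:=0$ and $\bar d_j:=g-2+j-\lfloor\frac{c-j}{j-1}\rfloor$ for $j\geq 2$.
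\item[(iii)] Let $c\geq 2$. The base divisor $D=p_1+\cdots+p_m$ of $W_z$ is reduced, $h^0(D)=1$ and $m\leq g-c$. The map $z\mapsto D$ dominates the symmetric product $C_m$, and $H^0(K_C-D)/W_z$ restricts isomorphically onto the cotangent space of its fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
The strata of differentials with $2g-2-k$ distinct zeros have codimension $k$ in the Hodge bundle \cite{Vee}, so (\ref{proper}) gives (i).

Put $a=h^0(D_U)$ and $b=h^0(K_C-D_U)\geq j$. By the Brill--Noether theorem, the canonical divisors $E+E'$ with $h^0(E)=a$ and $h^0(E')=b$ depend on at most $g-ab+a+b-2$ parameters. So (\ref{proper}) gives $(a-1)(b-1)\leq c-j$. Since $2g-2-\deg D_U=g-1+b-a$, we obtain (ii). Taking $j=c$ gives the first assertions of (iii).

Choose local coordinates at the $p_i$, and let $v_i\in H^0(K_C)^\vee$ be evaluation at $p_i(z)$. It annihilates $W_z$, so it is a local vector field on $Z_C$. For a local section $\eta$ of $W$, the form $(v,v')\mapsto(\partial_v\eta)(v')$ on $T_zZ_C$ is symmetric. Differentiating $\eta(p_i)=0$ gives $(\partial_v\eta)(v_i)=-\eta'(p_i)\,dp_i(v)$. Therefore
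$$\eta'(p_i)\,dp_i(v_k)=\eta'(p_k)\,dp_k(v_i)\quad\text{for all }\eta\in W_z .$$
For $i\neq k$ the functionals $\eta'(p_i)$ and $\eta'(p_k)$ are independent by (i), so $dp_i(v_k)=0$. If $dp_i(v_i)$ vanished identically, the integral curves of $v_i$ would be straight lines, and these are Zariski dense in a simple abelian variety. So $z\mapsto D$ is dominant, and its fibre is complementary to the span of the $v_i$. The annihilator of this span in $T_z^\vee Z_C$ is $H^0(K_C-D)/W_z$.
\end{proof}

In genus $12$ we need a variant of Theorem \ref{can}. For $c\geq 2$, choose $X'$ so that the $p_i$ define a family of stable $m$-pointed curves and the spaces $H^0(K_C-D)$ extend to a subbundle $\EE(-D)\subset\EE$. Let $\omega_i$ be the pull-back of the cotangent class from $\mm_{g,1}$ by $p_i$. Let $\Delta_{ik}$ be the pull-back of the diagonal divisor from $\mm_{g,2}$ by $(p_i,p_k)$.

\begin{proposition}\label{canplus}
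Theorem \ref{can} also holds with $\cL$ replaced by
$$\cL^+:=13\lambda-2\delta-3\delta_1+\sum_i\omega_i-\sum_{i<k}\Delta_{ik}+c_1\bigl(\EE(-D)/W\bigr).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{can} and Proposition \ref{canplus}]
The moduli stack has canonical class $13\lambda-2\delta$. So on an open subset of $X'$, restriction of forms identifies $\cL+3\delta_1$ with $\pi^*K_X$. By Lemma \ref{gp}(iii) the same is true of $\cL^++3\delta_1$.

Let $E'\subset X'$ be a prime divisor mapping onto a divisor $E\subset X$ with ramification index $e$, and put $v=\mathrm{ord}_{E'}/e$. Near a general point $x\in E'$, a generator of either line bundle gives a meromorphic top form $\Omega$ on $X'$. Put $a=(1+\mathrm{ord}_{E'}\Omega)/e$. As a section of $\pi^*K_X$ the form has order $e(a-1)$, so we must show that
\begin{equation}\label{goal}
a+3v(\delta_1)\geq 1 .
\end{equation}

Let $C_0$ be the stable curve at $x$, and let $t_1,\dots,t_{3g-3}$ be any coordinates on its deformation space $T$. We claim that
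\begin{equation}\label{L2}
a>0\quad\text{and}\quad a\geq\sum_i v(t_i).
\end{equation}
For $\cL$ we may take $\Omega=dt_1\wedge\cdots\wedge dt_{3g-3}\wedge\alpha_1\wedge\cdots\wedge\alpha_r$, where $r=g-c$ and the $\alpha_i$ belong to a frame of $\EE$ on $T$. Comparison with the flat K\"ahler form of the Jacobian gives
$$\int_{Z_t}|\alpha_1\wedge\cdots\wedge\alpha_r|^2\leq\mathrm{const}\cdot(\Theta^r\cdot Z_t)\prod_i\|\alpha_i\|_t^2 .$$
The degree $\Theta^r\cdot Z_t$ is constant for general $t$, and the Hodge norms grow at most logarithmically at the boundary of $T$.

For $\cL^+$, the fibre part of $\Omega$ is a combination, with bounded coefficients, of forms $\rho_1\wedge\cdots\wedge\rho_m\wedge\alpha_{i_1}\wedge\cdots\wedge\alpha_{i_{r-m}}$. Here $\rho_i$ is the pull-back by $p_i$ of a local generator of the dualizing sheaf. Integrating first over the fibres of $z\mapsto D$ as above, and then over the $p_i$, we again get a bound by a power of a logarithm.

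In both cases $|t_1\cdots t_{3g-3}|^{2\varepsilon-2}|\Omega|^2$ is integrable near $x$ for every $\varepsilon>0$, by Fubini's theorem. This proves (\ref{L2}).

The local monodromy around $E$ acts on $T$ through some $\varphi\in\mathrm{Aut}(C_0)$. There are three cases.

\emph{(a) $E$ dominates $\cM_g$.} Then our bundles are already defined at the general point of $E$. So $a$ is an integer, and $a\geq1$.

\emph{(b) $E$ does not dominate and $\varphi=1$.} The $v(t_i)$ are integers, and we can choose $t_1$ to vanish on $E'$. Again $a\geq1$.

\emph{(c) $\varphi$ has order $k>1$.} Choose the $t_i$ to be eigenfunctions. Their eigenvalues are $\exp(2\pi\sqrt{-1}\,v(t_i))$. By \cite[Theorem 2]{HM}, the fractional parts of the $v(t_i)$ add up to at least $1$, unless $\varphi$ is the identity outside a single elliptic tail. In that case $k\in\{2,3,4,6\}$, and the smoothing parameter $t_1$ of the node satisfies $v(\delta_1)\geq v(t_1)\geq 1/k$. This gives (\ref{goal}) for $k\leq4$. For $k=6$ the modulus $t_2$ of the tail has $v(t_2)\geq\frac13$, and $\frac46+\frac13=1$.
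\end{proof}

A \emph{test curve} is a smooth projective curve $B\to X'$ through a very general point. We use the same symbols for classes and for their degrees on $B$, and put $w=\deg W$.

For $12\leq g\leq 21$, let $s\leq 7$ be the number given in the table of Section 2. It bounds the slope of an effective divisor on $\mm_g$, by \cite{FV2} for $g=12$, \cite{FJP1} for $g=13$, Proposition \ref{s14} for $g=14$, \cite{F1} for $g=16$, and \cite{EH} otherwise. The boundary coefficients of these divisors satisfy $b_1\geq5b_0$ and $b_i\geq b_0$, by \cite[Theorem 1.1, Corollary 1.2]{FP}. Hence on every test curve
\begin{equation}\label{slope}
\kappa\geq(12-s)\lambda+4\delta_1 .
\end{equation}
Call $\alpha\kappa+\beta\lambda$ \emph{small} if $\alpha\leq\frac54$ and $\alpha(12-s)+\beta<14-2s$.

\begin{corollary}\label{crit}
If for some $\varepsilon>0$ we have $\deg\cL\geq\varepsilon\lambda$ on all test curves, then $Z$ is of general type. This holds if on each test curve $w$ is at most one of finitely many small classes. The same is true with $\cL$ replaced by $\cL^+$ and $w$ by $w-u$, where $u:=\deg(\cL^+-\cL)$.
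\end{corollary}

\begin{proof}
By \cite{BDPP} the class $\cL-\varepsilon\lambda$ is pseudo-effective, hence so is $K_X-\varepsilon\lambda$. The very general fibre of $X\to\mm_g$ has components of general type, and $\lambda$ is big on $\mm_g$. So $K_X+k\lambda$ is big for $k\gg0$, and therefore $K_X$ is big. For the second assertion, insert (\ref{slope}) into $\deg\cL=2\kappa-10\lambda-3\delta_1-w$. The proof for $\cL^+$ is the same.
\end{proof}

\section{Subbundles of the Hodge bundle}

From now on $c\geq 2$ is a fixed integer and $\mathrm{rk}\,W\leq c$. Parts (i) and (ii) of Lemma \ref{gp} hold a fortiori with this $c$.

Let $f:S\to B$ be the minimal regular model of the family over a test curve, $F$ a fibre, and $\omega=\omega_{S/B}$. Then $\omega$ is nef and $\omega^2=\kappa$. Let $\mu_1\geq\mu_2\geq\cdots$ be the Harder--Narasimhan slopes of $W$, repeated according to rank. If the filtration has a step $W_j$ of rank $j$, let $\Phi_j$ be the fixed divisor of $f^*W_j\to\omega$. After a base change, its horizontal components are sections. Put
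$$N_j:=\omega-\Phi_j-\mu_jF,\qquad d_j:=N_j\cdot F\geq\bar d_j .$$
As in \cite{X}, the class $N_j$ is nef, because $f^*W_j\to\omega(-\Phi_j)$ is non-zero on every curve.

If $\mathrm{rk}\,W<c$ or some slope is negative, we \emph{truncate}. This means that we discard the steps of negative slope, set all the missing $\mu_j$ with $j\leq c$ equal to $0$, and add a last step with $\Phi_c=0$ and $N_c=\omega$.

In all cases put $\Phi=\Phi_c$ and $M=\omega-\Phi$. Let $D=P_1+\cdots+P_m$ be the horizontal part of $\Phi$, and put $d=2g-2-m$. Thus $m=0$ in the truncated case. The numbers $x_j=\mu_j-\mu_{j+1}$ for $j<c$ and $x_c=\mu_c$ are non-negative. Moreover $w\leq\sum jx_j$, with equality if we have not truncated.

\begin{proposition}
One has
\begin{gather}
\kappa=M^2+M\cdot\Phi+\omega\cdot\Phi\geq M^2+M\cdot D+\omega\cdot D\geq M^2+\tfrac32M\cdot D,\label{A}\\
M^2\geq\sum_{j\leq c-2}(\bar d_j+\bar d_{j+1})x_j+(\bar d_{c-1}+d)x_{c-1}+2d\,x_c,\label{B}\\
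M\cdot D\geq\sum_{j\leq c}\max(m-c+j,0)\,x_j .\label{C}
\end{gather}
\end{proposition}

\begin{proof}
Both $M$ and $\omega$ are non-negative on vertical curves. Since $D$ is reduced, $M\cdot P_i\leq\omega\cdot P_i-P_i^2=2\omega\cdot P_i$. This gives (\ref{A}).

For consecutive steps $i<j$ we have $N_j-N_i=(\Phi_i-\Phi_j)+x_iF$, hence $N_j^2-N_i^2\geq(d_i+d_j)x_i$. Summing and using $M^2=N_c^2+2d\mu_c$ gives (\ref{B}).

Finally, $M=N_j+\mu_jF+(\Phi_j-\Phi)$. So $M\cdot P_i\geq\mu_j$ unless $P_i$ is a multiple component of $\Phi_j$. By Lemma \ref{gp}(i) this happens for at most $c-j$ indices $i$, which gives (\ref{C}).
\end{proof}

Together these give $\kappa\geq\sum a_jx_j$, where
\begin{equation}\label{aj}
\begin{gathered}
a_j=\bar d_j+\bar d_{j+1}+\tfrac32\max(m-c+j,0)\quad(j\leq c-2),\\
a_{c-1}=\bar d_{c-1}+d+\tfrac32\max(m-1,0),\qquad a_c=4g-4-\tfrac m2 .
\end{gathered}
\end{equation}
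Put $\theta=\frac{12-s}{14-2s}$. If $a_j>j\theta$ for all $j$, then $w$ is at most a small multiple of $\kappa$. Using $m\leq g-c$, we find:

\begin{center}
\begin{tabular}{c|c|c|c|l}
$g$&$c$&$s$&$\theta$&lower bounds for $a_1,\dots,a_c$\\ \hline
12&2&$4415/642$&$3289/158$&$21,\ 44-m/2$\\
13&4&$5059/749$&$3929/368$&$11,25,37,43.5$\\
14&4&$1099/162$&$169/14$&$12,27,40,\ 52-m/2$\\
15&5&$27/4$&$21/2$&$12,27,32,44,\ 56-m/2$\\
16&6&$407/61$&$65/8$&$12,28,34,37,48,55$\\
17&7&$20/3$&$8$&$12,28,34,38,41,52,59$\\
18&6&$302/45$&$119/13$&$14,32,38,41,54,62$\\
19&9&$33/5$&$27/4$&$12,29,37,41,44,47,49,60,67$\\
20&10&$46/7$&$19/3$&$12,30,38,42,46,49,51,53,64,71$\\
21&11&$72/11$&$6$&$12,30,39,44,47,50,53,55,57,68,75$
\end{tabular}
\end{center}

The range $g\geq22$ is covered by additivity. So Corollary \ref{crit} proves Theorem \ref{main}, and with it Theorem \ref{div}, except in the following cases:
$$g=12,\ m\geq5;\qquad g=15,\ m\geq7;\qquad g=18,\ \mathrm{rk}\,W\in\{7,8\};\qquad g=14 .$$

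\section{Subvarieties of codimension two in genus $12$}

Let $g=12$ and $c=2$, and suppose that $W_z$ has $m$ base points, $5\leq m\leq10$. We use $\cL^+$. Put $\Delta=\sum_{i<k}P_i\cdot P_k$ and $t=\deg\EE/\EE(-D)$. Then $u=\omega\cdot D-\Delta-t$. This is non-negative, since $\EE/\EE(-D)$ injects into $f_*(\omega|_D)$. So test curves on which we truncate are covered by the table, and we consider the others.

Since $W$ is a subbundle, $\Phi$ contains no full fibre. As $h^0(D)=1$ on the general fibre, $f_*\OO_S(\Phi)=\OO_B$, and by duality $\deg R^1f_*\OO_S(M)\geq0$. Riemann--Roch now gives
$$\lambda-t\geq\deg f_*\OO_S(M)\geq\lambda-\tfrac12M\cdot\Phi .$$
Thus $M\cdot\Phi\geq2t$. By (\ref{B}) we have $M^2\geq dw$, so the equality in (\ref{A}) yields
\begin{equation}\label{12}
\kappa+2u\geq(22-m)w+3\omega\cdot D-2\Delta .
\end{equation}

Let $\mathfrak Q\subset\mm_{12,6}$ be the closure of the divisor where the image of $C$ under $|K_C-p_1-\cdots-p_6|$ lies on a quadric. By \cite[Theorem 1.1]{K},
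$$[\mathfrak Q]=6\lambda+2\sum\psi_i-\delta_{\mathrm{irr}}-\sum b_{i:k}\delta_{i:k},$$
where $b_{0:k}=k(3k+1)/2$ and $b_{i:k}\geq1$ for $i\geq1$. Equivalently,
\begin{equation}\label{Q}
\kappa-6\lambda+2\sum\omega_i-3\sum\Delta_{ik}
\end{equation}
is the class of $\mathfrak Q$ plus an effective divisor lying over the boundary of $\mm_{12}$. By Lemma \ref{gp}(iii), the pointed curve $[C,p_1,\dots,p_m]$ is general.

\medskip
\noindent\emph{The case $6\leq m\leq10$.} Average (\ref{Q}) over the six-element subsets of $D$. This gives
$$3\omega\cdot D-2\Delta\geq3\omega\cdot D-\tfrac{45}{2(m-1)}\Delta\geq\tfrac m4(6\lambda-\kappa).$$
By (\ref{12}),
$$w-u\leq\frac{\kappa-\frac m4(6\lambda-\kappa)}{22-m}.$$
We have $12-s=\frac{3289}{642}$ and $14-2s=\frac{158}{642}$. The right-hand side is small, since $3289-\frac{563}{4}m<158(22-m)$ for $m\leq10$.

\medskip
\noindent\emph{The case $m=5$.} Let the sixth point move over $S$. Then (\ref{Q}) gives an effective divisor
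$$G\equiv2\omega-3D+(\kappa-6\lambda+2\omega\cdot D-3\Delta)F .$$
Its restriction to a very general fibre $C$ is the fibre $G_D$ of $\mathfrak Q$, of degree $29$. We make two observations.

First, every point of $G_D$ has multiplicity at most $14$. A point of higher multiplicity would be unique, so it would define a symmetric rational map $C^5\dashrightarrow C$. Such a map is constant, since the identity is the only non-constant map $C\to C$. We would obtain a rational section of $\cM_{12,1}\to\cM_{12}$, contradicting the Franchetta theorem \cite{AC}.

Second, for $0\neq\eta\in W_z$ the divisor $\mathrm{div}(\eta)-D$ contains at most one point of $\mathrm{supp}\,G_D$. Indeed, $W^1_7(C)$ is finite, so for general $D$ we have $h^0(D+p+q)=1$ for all $p,q$. The canonical divisors containing some $D+p+q$, with $D$ general and $p,q\in G_D$, therefore depend on at most $5+4$ parameters. By (\ref{proper}) they miss the line $\PP(W_z)\subset\PP^{11}$.

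Every component $\Gamma$ of $G$ satisfies $M\cdot\Gamma\geq\mu_2\,\Gamma\cdot F$. If $\mu_1>\mu_2$, we may replace $\mu_2$ by $\mu_1$ unless $\Gamma\subset\Phi_1-\Phi$. The two observations thus give
$$M\cdot G\geq15\mu_1+14\mu_2\geq\tfrac{29}2w .$$
Also $M\cdot\omega\leq\kappa-\omega\cdot D$, and $M\cdot D\geq\frac52w$ by (\ref{C}). Substituting, we find
$$32\,\omega\cdot D-51\Delta\geq22w+102\lambda-19\kappa .$$
Multiplying by $\frac3{32}$ and using (\ref{12}) gives $610w-64u\leq89\kappa-306\lambda$. So $w-u\leq(89\kappa-306\lambda)/610$. This class is small, because
$$89\cdot3289-306\cdot642=96269<96380=610\cdot158 .$$
This proves Theorem \ref{main} for $g=12$. \qed

\section{The genera $15$ and $18$}

Farkas \cite[Theorems 5 and 2]{F3} constructs effective divisors on $\cM_{16}$ and $\cM_{19}$ whose closures have classes $550\lambda-84\delta_0-\cdots$ and $845\lambda-132\delta_0-\cdots$. Following an idea used by Logan \cite{L}, we restrict them to $\Delta_0$. Put $s'=\frac{275}{42}$ if $g=15$ and $s'=\frac{845}{132}$ if $g=18$, and set
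$$h:=\tfrac12(\delta+2\delta_1-s'\lambda).$$

\begin{lemma}\label{height}
Every nef class $N$ on $S$ satisfies $\omega\cdot N\geq h\,N\cdot F$. If $m\geq2$, then $\omega\cdot D\geq mh$.
\end{lemma}

\begin{proof}
Pull back Farkas's divisor by the gluing map $\mm_{g,2}\to\mm_{g+1}$, rescale, and remove the boundary components. We obtain an effective $\mathbb Q$-divisor
$$\mathfrak D\equiv s'\lambda+\omega_1+\omega_2-b_{\mathrm{irr}}\delta_{\mathrm{irr}}-\sum b_{i:I}\delta_{i:I}.$$
All the coefficients $b$ are at least $1$, by the inequalities of \cite{FP} quoted in Section 1. Pencils of plane cubics marked at base points sweep out $\Delta_{1:I}$, so $b_{1:I}\geq12b_{\mathrm{irr}}-s'-|I|\geq3$. Hence $\omega\cdot P+\omega\cdot Q\geq2h$ for any two distinct sections $P,Q$ that generically avoid $\mathfrak D$.

Summing over pairs in $D$ gives the second assertion. For the first, by continuity and scaling we may assume $N$ very ample. Take two general members of $|N|$, split them into sections by a base change, and sum over all pairs with one section from each.
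\end{proof}

\noindent\emph{Genus $15$, with $c=5$ and $7\leq m\leq10$.} By (\ref{B}) and (\ref{C}),
$$M^2+M\cdot D\geq12x_1+27x_2+32x_3+44x_4+(56-m)x_5\geq\tfrac{56-m}5w .$$
Since $2h\geq\frac{229}{42}\lambda-\kappa$, inequality (\ref{A}) and Lemma \ref{height} give
$$w\leq\frac5{56-m}\Bigl(\kappa-\frac m2\Bigl(\frac{229}{42}\lambda-\kappa\Bigr)\Bigr).$$
This is small, as $\frac5{56-m}\bigl(\frac{21}4-\frac{17m}{168}\bigr)<\frac12$.

\medskip
\noindent\emph{Genus $18$, with $c=8$.} Fix $j\leq8$, and let $k\geq j$ be the first step with $\mu_k=\mu_j$. Then
$$\kappa=\omega\cdot N_k+\omega\cdot\Phi_k+34\mu_j .$$
By Lemma \ref{height} and nefness, $\omega\cdot N_k\geq d_k\max(h,\mu_j)\geq\bar d_jh+(d_k-\bar d_j)\mu_j$.

A section $P$ of multiplicity $o\geq1$ in $\Phi_k$ satisfies $(o+1)\,\omega\cdot P\geq\mu_j$, because $N_k\cdot P\geq0$. So it contributes at least $\mu_j/2$ to $\omega\cdot\Phi_k$. By Lemma \ref{gp}(i) there are at least $26-d_k+j$ such sections. As $\bar d_j\leq16+j$, we conclude that
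$$\kappa\geq\bar d_jh+39\mu_j .$$
The numbers $\bar d_j$ are $0,12,17,19,21,22,23,24$, with sum $138$. Therefore $39w\leq8\kappa-138h$, and by (\ref{slope})
$$39\deg\cL\geq(450-69s')\lambda-\delta+21\delta_1\geq8\lambda-\delta\geq\lambda .$$
Corollary \ref{crit} proves Theorem \ref{main} in both genera. \qed

\section{Subvarieties of codimension four in genus $14$}

The Brill--Noether slope $\frac{34}5$ is not sufficient for our argument, so we first improve it.

\begin{proposition}\label{s14}
There is an effective divisor on $\mm_{14}$ of slope at most $\frac{1099}{162}$.
\end{proposition}

\begin{proof}
We work over $\cM_{14}\cup\Delta_0$ and freely discard subsets of codimension two. The space of pairs $[C,A]$ with $A\in W^1_8(C)$ is then an irreducible finite cover $\sigma$ of degree $429$. The $7$-gonal locus has codimension two, a $\mathfrak g^2_9$ produces infinitely many $\mathfrak g^1_8$, and a general curve of genus $13$ has no $\mathfrak g^1_7$. So we may assume that $A$ and $L=\omega_C\otimes A^\vee$ are globally generated line bundles, with $h^0(A)=2$ and $h^0(L)=7$.

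We compute with rational classes, on a normal finite cover carrying a Poincar\'e bundle. Let $f$ be the universal curve. Put $\cV=f_*L$, normalize so that $c_1(\cV)=0$, and set $y=c_1(f_*A)$. Since $A$ has no base points, $f_*(c_1(A)^2)=8y$. Grothendieck--Riemann--Roch gives $f_*(c_1(A)c_1(L))=2\lambda-2y$, and then
$$e_2:=c_1(f_*L^{2})=\kappa-5\lambda-2y,\qquad e_3:=c_1(f_*L^{3})=3\kappa-14\lambda-9y .$$
The determinant of the Petri map has class $\lambda-7y$. By \cite[Theorem 2]{EH} (see also \cite[Theorem 1.6]{F2}),
$$\sigma_*(\lambda-7y)=33(386\lambda-56\delta_0).$$
Now $15e_2-e_3=12\kappa-64\lambda+3(\lambda-7y)$, so
$$\sigma_*(15e_2-e_3)=66(1099\lambda-162\delta_0).$$
In view of \cite{FP}, it suffices to show that $15e_2-e_3$ is $\mathbb Q$-effective.

Let $R_k$ be the image of $\Sym^k\cV\to f_*L^k$, and let $I$ be the kernel for $k=2$. By \cite{Ve}, a general $C\subset\PP^6$ lies on exactly five quadrics, and they cut out a nodal curve $C\cup C'$ with $C'$ smooth of genus $8$. So $I$ has rank $5$, and $c_1(R_2)=e_2-T_2$ with $T_2$ effective.

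The map $\cV\otimes f_*L^2\to f_*L^3$ is surjective. Indeed, on each fibre its cokernel is dual to the Koszul group $K_{5,0}(C;A,L)$, which vanishes because $h^0(A)\leq5$ \cite[Theorem 3.a.1]{G}. Hence $c_1(R_3)=e_3-T_3$ with $0\leq T_3\leq7T_2$. The sheaf
$$H:=\mathrm{Ker}\bigl(\Sym^3\cV/\cV I\to R_3\bigr)$$
has rank $8$, and $c_1(H)=7c_1(R_2)-c_1(R_3)$.

By adjunction, the Hodge bundle $\EE'$ of the curves $C'$ is generically isomorphic to $H\otimes\det I^\vee\otimes\det\cV$. We claim that this isomorphism has no poles, modulo the torsion of $H$.

Work over a discrete valuation ring over which $C'$ has semistable reduction. Take a regular model $f':S'\to\mathrm{Spec}\,R$ mapping to the $\PP^6$-bundle. The Koszul complex of the five quadrics maps to $\OO_{S'}$, whether or not it is exact. Its first direct image is $(\Sym^3\cV/\cV I)^\vee\otimes\det I\otimes\det\cV^\vee$, which therefore maps to $R^1f'_*\OO_{S'}$. Dualizing proves the claim.

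Consequently $c_1(\EE')\leq15c_1(R_2)-c_1(R_3)\leq15e_2-e_3$. The Hodge class on $\mm_8$ is semiample, so $c_1(\EE')$ is $\mathbb Q$-effective.
\end{proof}

We return to test curves, with $g=14$ and $c=4$. Trisecant lines give a complement to (\ref{B}).

\begin{lemma}\label{tri}
If $m\in\{8,9\}$, then
$$(d-3)M^2\geq M\cdot D+\tfrac{d(d-1)}3(w+2\mu_4)-(26+2d)\mu_4 .$$
\end{lemma}

\begin{proof}
The map $C\to\PP^3$ given by $W_z$ is birational. Otherwise it would factor through $\PP^1$, forcing $d\geq3\cdot8$. So a general plane section has no three collinear points.

Blow up $S$ to obtain a surface $\tilde S$ on which the moving part $\tilde M$ is generated by $W$, and let $\tilde\omega=\omega_{\tilde S/B}$. Then $\tilde M^2\leq M^2$ and $\tilde\omega\cdot\tilde M\geq\omega\cdot M\geq M^2+M\cdot D$.

Let $\PP$ be the bundle of lines in $W$, and put $\xi=c_1(\OO_{\PP}(1))$. The universal plane section $\Gamma\subset\tilde S\times_B\PP$ is smooth, of class $\tilde M+\xi$. The projection $p:\Gamma\to\PP$ is finite of degree $d$ outside codimension two.

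Evaluate $W/\OO(-1)$ at each triple of points in a fibre of $p$, and multiply the squares of the determinants. The product is not identically zero. It is divisible by the $(d-2)$-nd power of the discriminant of $p$, since each pair of points lies in $d-2$ triples. Therefore the class
$$(d-1)(\tilde M^2F+d\xi)-\tfrac{d(d-1)}3(wF+\xi)-(\tilde\omega\cdot\tilde M+\tilde M^2)F-(26+2d)\xi$$
is $\mathbb Q$-effective. An effective class $a\xi+bF$ satisfies $b\geq a\mu_4$, because $\Sym^aW^\vee$ has maximal slope $-a\mu_4$. The lemma follows.
\end{proof}

\noindent\emph{End of the proof of Theorem \ref{main}.} We need an inequality $\kappa\geq\sum a_jx_j$ whose coefficients exceed
$$(\theta,2\theta,3\theta,4\theta)=(12.071\ldots,\ 24.142\ldots,\ 36.214\ldots,\ 48.2857\ldots).$$

For $4\leq m\leq7$ the coefficients (\ref{aj}) suffice, as $a_1\geq13.5$ and $a_4\geq48.5$.

For $m\leq3$ we also use $\kappa\geq26\mu_1=26\sum x_j$, which holds because $\omega-\mu_1F$ is pseudo-effective. Giving it weight $\frac1{20}$ and (\ref{aj}) weight $\frac{19}{20}$ yields coefficients at least $(12.7,\,26.9,\,39.3,\,49.2)$.

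For $m=8$ the coefficients (\ref{aj}) are $(19.5,\,36,\,43.5,\,48)$. Using Lemma \ref{tri} in place of (\ref{B}) gives at least $(14,\,23,\,31,\,49.2)$. The average of the two suffices.

For $m=9$ the two sets of coefficients are $(21,\,37.5,\,44,\,47.5)$ and at least $(15,\,23,\,32,\,\frac{341}7)$. With weights $0.352$ and $0.648$ we obtain at least $(17,\,28,\,36.224,\,48.2868)$, which suffices.

Finally, if $W_z$ has dimension $4$ and $10$ base points, then $Z$ maps generically finitely onto $\cC_{14,10}$ by Lemma \ref{gp}(iii). That space is of general type by \cite[Theorem 3.4]{FV1}. \qed

\end{document}
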